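# The Sugawara Construction on Riemann Surfaces: Its Exact Range and Its Projective Connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the vector fields of a punctured Riemann surface act on all admissible modules of a centrally extended current algebra. The current algebra may be any bundle of Lie algebras with a connection, and the central extension is arbitrary. The action exists if and only if the extension is geometric and its level, shifted by half the Killing form, is non-degenerate. At a degenerate level there is an admissible module on which no non-zero vector field is implemented by any linear operator. We also compute the projective connection left undetermined in the theorem of Schlichenmaier and Sheinman, and show that it is holomorphic on the whole surface. An appendix treats Lax operator algebras.

## 1. Introduction

The Sugawara construction expresses the action of vector fields on a module over a current algebra in terms of the currents. It supplies the Virasoro symmetry of Wess–Zumino–Witten models and the Casimir operators of affine algebras. Its higher genus version carries hypotheses on the Lie algebra and on the level, and its central term contains an unspecified projective connection. In this article we replace the hypotheses by a necessary and sufficient condition, and we identify the connection.

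We begin with the known result. Let $\Gamma$ be a compact Riemann surface of genus $g$ with two points $P_\pm$ in general position. Let $\mathcal A$ and $\mathcal L$ be the Krichever–Novikov algebras of meromorphic functions and vector fields with poles only at $P_\pm$. The first has a distinguished basis $A_n$, with dual differentials $\omega^n$.

Let $\mathfrak g$ be simple or abelian, with a non-degenerate invariant form $(\cdot|\cdot)$, dual bases $u_i,u^i$ and Killing form $2h^\vee(\cdot|\cdot)$. On an admissible module of level $\ell\neq-h^\vee$ over the central extension of $\mathfrak g\otimes\mathcal A$ put

$$L^*[e]=\frac{-1}{2(\ell+h^\vee)}\sum_{n,m}\sum_i :\!u_i(n)u^i(m)\!:\ \operatorname{res}_{P_+}(e\,\omega^n\omega^m),\qquad e\in\mathcal L. \tag{1-1}$$

The main theorem of Schlichenmaier and Sheinman [SS1, Theorem 3.1] says that these operators represent a central extension of $\mathcal L$ with central charge $\ell\dim\mathfrak g/(\ell+h^\vee)$. The cocycle is the geometric one for some meromorphic projective connection $R$, with poles only at $P_\pm$ and

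$$\operatorname{ord}_{P_+}R\ge-1,\qquad \operatorname{ord}_{P_-}R\ge -2. \tag{1-2}$$

The abelian case is due to Krichever and Novikov [KN], and the simple case was first stated in [BRRW]. For several points and reductive $\mathfrak g$ see [SS1, Appendix] and [S3].

In *Section 2* we introduce a larger class of current algebras, namely bundles of arbitrary finite-dimensional Lie algebras with a connection $\nabla$. The number and position of the marked points are unrestricted.

*Section 3* contains the main result, Theorem 3.1. For an arbitrary central extension having a non-zero admissible module, the vector fields act on all admissible modules if and only if the extension comes from an invariant form $\beta$ for which

$$\beta+\tfrac12K\ \text{ is non-degenerate},\qquad K=\text{Killing form}. \tag{1-3}$$

Theorem 3.2 sharpens the necessity. If (1-3) fails, there is an admissible module on which not a single non-zero vector field can be implemented.

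Condition (1-3) was found for loop algebras by Mohammedi [M] and by Figueroa-O'Farrill and Stanciu [FS]. They show that it is necessary and sufficient within the ansatz of a normally ordered quadratic expression in the currents. Theorem 3.2 makes no ansatz: it excludes every linear operator, however it is chosen on the module. Locally, the sufficiency is a form of the twisted Sugawara construction of Bakalov [B], Feigin and Lentner [FL] and Iwane [I]. For that half we claim only the generality and a direct proof.

This proof is given in *Section 4*. It adapts Li's local systems of fields [L] and the propagation of vacua [TUY], [FBZ], but uses no results on vertex algebras. Theorem 3.2 is proved in *Section 5*. Its main case reduces the existence of an implementing operator to a Riccati equation which a suitable power series cannot satisfy.

In *Section 6* we return to (1-1). Theorem 6.1 gives $R$ by a finite formula, also for several points. In the two-point case it improves (1-2) to

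$$R\ \text{ is holomorphic on all of }\Gamma. \tag{1-4}$$

For example, $R=6\wp(P_--P_+)$ on a torus. That a normal ordering defines a projective connection through the product of two currents is an idea of Krichever and Novikov [KN], and the connection of a bidifferential is used in [TUY]. We have not found the formula or (1-4) in the literature.

The *Appendix* applies Theorem 3.1 to Lax operator algebras. Sheinman described two obstacles to a Sugawara construction for them [Sh1], and suggested that it might not exist [Sh2].

## 2. The General Set-Up

Let $I$ and $O$ be disjoint non-empty finite subsets of $\Gamma$, the in-points and the out-points. From now on $\mathcal A$ and $\mathcal L$ consist of the meromorphic functions and vector fields with poles only in $I\cup O$.

Choose a coordinate $z_P$ at each $P\in I$. Put $F_P=\mathbb C((z_P))$, $F_I=\prod_{P\in I}F_P$ and $z=(z_P)$. A prime denotes $d/dz$, $\operatorname{res}$ is the coefficient of $z^{-1}$, and $\operatorname{res}_I$ is its sum over $I$. We identify the vector field $e(z)\,d/dz$ with $e(z)$, so that $[e,f]=ef'-e'f$. By Riemann–Roch, $\mathcal A$ and $\mathcal L$ are dense in $F_I$.

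**Definition.** A *current algebra* is a non-zero Lie algebra $\mathcal G$ over $\mathcal A$, finitely generated and projective as a module, with a connection $\nabla$ such that every $\nabla_e$, $e\in\mathcal L$, is a derivation of the bracket.

The basic example is $\mathfrak g\otimes\mathcal A$ with $\nabla=d$, for any finite-dimensional $\mathfrak g$. Further examples are twisted current algebras, sections of adjoint bundles, and Lax operator algebras.

The completion $\mathfrak G_P=F_P\otimes_{\mathcal A}\mathcal G$ is a finite-dimensional Lie algebra over $F_P$ with the derivation $D=\nabla_{d/dz}$. Thus $\nabla_e=eD$. The connection may have a pole of any order at $P$ and need not be inner. Put $\mathfrak G_I=\bigoplus_P\mathfrak G_P$. A *lattice* is the $\mathbb C[[z]]$-span of a basis of $\mathfrak G_P$, or a sum of such spans over $P\in I$. The lattices define a topology in which $\mathcal G$ is dense in $\mathfrak G_I$.

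**Definition.** Let $\gamma$ be a 2-cocycle on $\mathcal G$. A *module* for $\gamma$ is a linear map $\pi:\mathcal G\to\operatorname{End}V$ with

$$[\pi(x),\pi(y)]=\pi([x,y])+\gamma(x,y)\,\mathrm{id}. \tag{2-1}$$

It is *admissible* if each vector is killed by the elements of $\mathcal G$ in some lattice. An operator $E\in\operatorname{End}V$ *implements* the vector field $e$ if

$$[E,\pi(x)]=\pi(\nabla_ex)\qquad\text{for all }x. \tag{2-2}$$

The value of the central element is thus absorbed into $\gamma$. For $\mathfrak g\otimes\mathcal A$ this is the admissibility of [SS1].

On an admissible module $\pi$ extends to $\mathfrak G_I$: set $\pi(x)v=\pi(\tilde x)v$ for $\tilde x\in\mathcal G$ close enough to $x$. If $V\ne0$, then $\gamma$ extends continuously as well, and (2-1) and (2-2) hold on $\mathfrak G_I$. Indeed, on finitely many given vectors all terms of these relations are unchanged when $x,y$ are replaced by close approximations. We may therefore work with $\mathfrak G_I$.

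**Definition.** A *level* is a family $\beta=(\beta_P)$ of symmetric $F_P$-bilinear forms on the $\mathfrak G_P$ which are invariant and horizontal:

$$\beta([x,y],u)=\beta(x,[y,u]),\qquad \beta(x,y)'=\beta(Dx,y)+\beta(x,Dy).$$

Its cocycle is

$$\gamma_\beta(x,y)=\operatorname{res}_I\beta(Dx,y). \tag{2-3}$$

The cocycle identity holds because the cyclic sum of $\beta(D[x,y],u)$ is the derivative of $2\beta([x,y],u)$. The Killing form $K$ of $\mathfrak G_P$ over $F_P$ is invariant and horizontal. The situation of [SS1] is $\beta=\ell(\cdot|\cdot)$, and then $\beta+\frac12K=(\ell+h^\vee)(\cdot|\cdot)$.

For any lattice $\Lambda$ and large $N$, the lattice $\mathfrak p=z^N\Lambda$ is a subalgebra on which $\gamma_\beta$ vanishes. The module induced from its trivial representation is non-zero and admissible.

A *projective connection* $R$ transforms under $\tilde z=h(z)$ by $\tilde R\,(h')^2=R+\{h,z\}$, where $\{h,z\}$ is the Schwarzian derivative. We allow poles in $I\cup O$. Put

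$$\chi_{P,R}(e,f)=\tfrac1{12}\operatorname{res}_P\big(e'''f+R\,[e,f]\big). \tag{2-4}$$

After an integration by parts, $\sum_{P\in I}\chi_{P,R}$ is the geometric cocycle (2-6) of [SS1].

## 3. The Sugawara Construction

Let $\beta$ be a level and $V$ an admissible module for $\gamma_\beta$. Fix $P\in I$ and omit it from the notation. To $x\in\mathfrak G$ we attach the field

$$\hat x(w)=\sum_{n\in\mathbb Z}\pi(z^nx)\,w^{-n-1}:\ V\to V((w)).$$

For $f\in F$ we have $\widehat{fx}=f(w)\hat x$ and $\operatorname{res}f\hat x=\pi(fx)$. Let $\hat x_+$ and $\hat x_-$ be the parts with $n<0$ and $n\ge0$, and put $:\!\hat x\hat y\!:\ =\hat x_+\hat y+\hat y\,\hat x_-$.

Let $\eta$ be a non-degenerate invariant horizontal symmetric form on $\mathfrak G$, and let $u_i,u^i$ be dual $F$-bases for $\eta$. Define

$$S(w)=\frac12\sum_i\Big(:\!\hat u_i\hat u^i\!:\ -\ \widehat{[Du_i,u^i]}\ -\ \tfrac12\beta(D^2u_i,u^i)\Big)(w),\qquad c=\sum_i\beta(u_i,u^i). \tag{3-1}$$

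The function $c$ is constant, since $\beta$ and $\eta$ are horizontal. The last two terms of $S$ vanish for a horizontal basis. Let $\Theta$ be the endomorphism of $\mathfrak G$ with $\eta(\Theta x,y)=\beta(x,y)+\frac12K(x,y)$.

**Proposition 3.1.**

1. *$S$ does not depend on the basis, and $S+\frac c{12}R$ transforms as a quadratic differential.*
2. *$[\pi(x),S(w)]=\widehat{\Theta Dx}(w)$ for all $x\in\mathfrak G$.*
3. *If $E$ implements $e\in F$, then $[E,S]=-eS'-2e'S-\frac c{12}e'''$.*

The proof is postponed to Section 4. The next proposition shows that only the cocycles (2-3) can occur. For reductive $\mathfrak g$ and for Lax operator algebras, such statements about $\mathcal L$-invariant cocycles are due to Schlichenmaier and Sheinman [S1], [S2], [SS2].

**Proposition 3.2.** *Let $\gamma$ be any 2-cocycle on $\mathcal G$. If every $e\in\mathcal L$ is implemented on some fixed non-zero admissible module for $\gamma$, then $\gamma=\gamma_\beta$ for a level $\beta$.*

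*Proof.* Commuting (2-1) with an operator implementing $e$ gives

$$\gamma(eDx,y)+\gamma(x,eDy)=0.$$

By density this holds for all $e\in F_I$. As $\gamma$ is continuous, we can write $\gamma(x,y)=\operatorname{res}_I\langle\Phi x,y\rangle$, where $\Phi$ is a $\mathbb C$-linear map from $\mathfrak G_I$ to its $F_I$-dual. The relation becomes $\Phi(eDx)=D(e\Phi x)$. Taking first $e=1$, we get

$$\Phi D=D\Phi,\qquad \Phi(eDx)=e'\Phi x+e\,\Phi Dx .$$

Put $\beta(y)=\Phi(zy)-z\Phi(y)$. Then $\beta(fDx)=f\Phi x$ for all $f\in F_I$. The elements $fDx$ span $\mathfrak G_I$, because $x=D(zx)-zDx$. Hence $\beta$ is $F_I$-linear and $\Phi=\beta D$. Regarding $\beta$ as a bilinear form, we obtain (2-3).

The $F_I$-linear map $D\beta-\beta D$ kills the image of $D$, so it is zero and $\beta$ is horizontal. Antisymmetry of $\gamma$ now gives $\operatorname{res}_I\big(\beta(x,Dy)-\beta(Dy,x)\big)=0$. Replacing $x$ by $fx$ shows that $\beta$ is symmetric.

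Finally, apply the cocycle identity to $fx,y,hu$ and integrate by parts to remove $h'$. The result is

$$\operatorname{res}_I\ h\Big(f'\big(\beta([x,y],u)-\beta([y,u],x)\big)+fq\Big)=0,$$

with $q$ independent of $f$ and $h$. Since $h$ is arbitrary, the choices $f=1$ and $f=z$ show that $\beta$ is invariant. ∎

Suppose that every $\beta_P+\frac12K$ is non-degenerate. Let $S_P$ and $c_P$ be given by (3-1) with $\eta=\beta_P+\frac12K$. The *Sugawara operators* are

$$T_R[e]=-\sum_{P\in I}\operatorname{res}\ e(w)\Big(S_P(w)+\frac{c_P}{12}R(w)\Big),\qquad e\in\mathcal L. \tag{3-2}$$

By Proposition 3.1(1) they do not depend on bases or coordinates.

**Theorem 3.1.** *Let $\mathcal G$ be a current algebra and $\gamma$ a 2-cocycle which has a non-zero admissible module. The following are equivalent.*

*(a) Every $e\in\mathcal L$ is implemented on every admissible module.*

*(b) $\gamma=\gamma_\beta$ for a level $\beta$ such that $\beta_P+\frac12K$ is non-degenerate for all $P\in I$.*

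*If they hold, then for every projective connection $R$ and on every admissible module*

$$[T_R[e],\pi(x)]=\pi(\nabla_ex),\qquad [T_R[e],T_R[f]]=T_R[[e,f]]+\sum_{P\in I}c_P\,\chi_{P,R}(e,f)\,\mathrm{id}, \tag{3-3}$$

*where $c_P=\operatorname{tr}\big((\beta_P+\frac12K)^{-1}\beta_P\big)$.*

The necessity of the non-degeneracy holds in the following stronger form, proved in Section 5.

**Theorem 3.2.** *Let $\beta$ be a level such that $\beta_P+\frac12K$ is degenerate for some $P\in I$. Then there is an admissible module for $\gamma_\beta$ on which no non-zero $e\in\mathcal L$ is implemented.*

*Proof of Theorem 3.1.* Proposition 3.2 and Theorem 3.2 show that (a) implies (b).

Assume (b). Then $\Theta=1$, and $S_P$ commutes with the currents at the other in-points. So Proposition 3.1(2) gives the first relation in (3-3), and hence (a). If $E$ implements $e$, then Proposition 3.1(3) and an integration by parts give

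$$[E,T_R[f]]=\sum_P\operatorname{res}\Big(-[e,f]\,S_P+\frac{c_P}{12}e'''f\Big)=T_R[[e,f]]+\sum_Pc_P\chi_{P,R}(e,f). \tag{3-4}$$

Now take $E=T_R[e]$. ∎

*Remark.* Setting $f=e$ in (3-4) shows that $E-T_R[e]$ commutes with $E$ as well as with the currents. This extends the Casimir operator of [SS1, Theorem 6.1] to all the algebras in (b).

*Example.* Take $\mathfrak G=Fu$ abelian, with $Du=u/(2z)$ and $\beta(u,u)=z$. The last term of (3-1) equals $1/(16w^2)$, the familiar vacuum energy of the twisted boson.

## 4. The Proof of Proposition 3.1

We let a current algebra in two variables act on fields. Along the diagonal, parallel transport turns it into an untwisted affine algebra over $F_w=\mathbb C((w))$, where the calculation is the classical one.

Put

$$s=z-w,\quad \mathcal R_0=\mathbb C[[z,w]][z^{-1},w^{-1}],\quad \mathcal R=\mathcal R_0[s^{-1}],\quad \mathfrak H_0=\mathcal R_0\otimes_F\mathfrak G,\quad \mathfrak H=\mathcal R\otimes_F\mathfrak G.$$

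The bracket, $\beta$ and $D$ extend to $\mathfrak H$, with $D$ acting on $\mathcal R$ as $\partial_z$. An element $r\in\mathcal R$ has expansions $r_>\in\mathbb C((z))((w))$, $r_<\in F_w((z))$ and $r_\Delta\in F_w((s))$. They satisfy

$$\operatorname{res}_zr_>-\operatorname{res}_zr_<=\operatorname{res}_sr_\Delta . \tag{4-1}$$

Indeed, both sides are $F_w$-linear, vanish on $\mathcal R_0$, and agree on the powers of $s$.

For $\phi\in\mathfrak H$, the expansion $\phi_>$ acts on $V((w))$ by an operator $\pi_>(\phi)$. By admissibility, $\phi_<$ acts on $F_w\otimes V$ by an operator $\pi_<(\phi)$. A field $a:V\to V((w))$ is the same as an $F_w$-linear map $F_w\otimes V\to V((w))$. So we can define

$$\phi\cdot a=\pi_>(\phi)\,a-a\,\pi_<(\phi).$$

Let $\mathbf 1$ be the identity field.

**Lemma 4.1.** *For $\phi,\psi\in\mathfrak H$ and $x,y\in\mathfrak G$ we have*

$$\phi\cdot(\psi\cdot a)-\psi\cdot(\phi\cdot a)=[\phi,\psi]\cdot a+\operatorname{res}_s\beta(D\phi,\psi)_\Delta\ a,\qquad \mathfrak H_0\cdot\mathbf 1=0,$$

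$$x\cdot a=[\pi(x),a],\qquad (x/s)\cdot\mathbf 1=\hat x,\qquad (x/s)\cdot\hat y=\ :\!\hat x\hat y\!: .$$

*Proof.* The left side of the first relation is $[\pi_>\phi,\pi_>\psi]\,a-a\,[\pi_<\phi,\pi_<\psi]$. Apply (2-1) and (4-1). For $\phi\in\mathfrak H_0$ the two expansions coincide, which gives the second and third relations. The last two follow from $\pi_>(x/s)=\hat x_+$ and $\pi_<(x/s)=-\hat x_-$. ∎

Identify $\mathfrak H_0/s\mathfrak H_0$ with $\mathfrak G$, now written in the variable $w$. The covariant Taylor expansion

$$\tau(\phi)=\sum_{k\ge0}\frac{s^k}{k!}\,(D^k\phi)|_{z=w},\qquad\phi\in\mathfrak H_0,$$

extends to a map $\tau:\mathfrak H\to\mathfrak G((s))$ with $\tau(r\phi)=r_\Delta\tau(\phi)$. By Leibniz' rule it is compatible with the bracket and with $\beta$, both extended $F_w((s))$-bilinearly to $\mathfrak G((s))$. It induces isomorphisms $\mathfrak H/s^N\mathfrak H_0\cong\mathfrak G((s))/s^N\mathfrak G[[s]]$. Moreover,

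$$\tau(D\phi)=\partial_s\tau(\phi),\qquad \tau(\partial_w\phi)=(D_w-\partial_s)\,\tau(\phi), \tag{4-2}$$

where $D_w$ applies $D$ to the coefficients. For the second formula, note that $D+\partial_w$ kills $s$, commutes with $D$, and restricts to $D_w$ on the diagonal.

Let $\mathcal V$ be the $F_w$-space of fields generated from $\mathbf 1$ by $\mathfrak H$. Each of its elements is killed by some $s^N\mathfrak H_0$, so $\mathfrak G((s))$ acts on $\mathcal V$. Write $x_{(n)}$ for the action of $xs^n$. It is $F_w$-linear in $x$, and Lemma 4.1 gives

$$[x_{(m)},y_{(n)}]=[x,y]_{(m+n)}+m\,\delta_{m+n,0}\,\beta(x,y),\qquad x_{(n)}\mathbf 1=0\ \ (n\ge0),\qquad x_{(-1)}\mathbf 1=\hat x. \tag{4-3}$$

**Lemma 4.2.** $S=\frac12\sum_iu_{i(-1)}u^i_{(-1)}\mathbf 1$.

*Proof.* The element $\phi=x/s-Dx+\frac s2D^2x$ has $\tau(\phi)=xs^{-1}+O(s^2)$. By (4-3),

$$Dx\cdot\hat y=\widehat{[Dx,y]}+\beta(D^2x,y),\qquad (sD^2x)\cdot\hat y=\beta(D^2x,y).$$

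Therefore $x_{(-1)}\hat y=\phi\cdot\hat y=\ :\!\hat x\hat y\!:-\widehat{[Dx,y]}-\frac12\beta(D^2x,y)$. ∎

The tensor $\sum_iu_i\otimes u^i$ is symmetric, invariant and horizontal. In particular $\sum_i[u_i,u^i]=0$, so

$$\sum_iu_{i(0)}\hat u^i=0,\qquad \sum_iu_{i(1)}\hat u^i=c,\qquad u_{i(n)}\hat u^i=0\quad(n\ge2). \tag{4-4}$$

**Proof of (1).** Independence of the basis follows from Lemma 4.2. A change of coordinate $\tilde z=h(z)$ leaves $\mathfrak H$, its action and the parallel transport $\tau$ unchanged. It replaces $s^{-1}$ by

$$\frac1{h(w+s)-h(w)}=\frac1{h'}\Big(s^{-1}-\frac{h''}{2h'}-\frac16\{h,w\}\,s+\cdots\Big).$$

By (4-4) we get $(h')^2\tilde S=S-\frac c{12}\{h,w\}$, as required.

**Proof of (2).** By (4-3) and invariance, $y_{(0)}S=0$ and $y_{(n)}S=0$ for $n\ge3$. Also $y_{(2)}S=\frac12\beta\big(y,\sum_i[u_i,u^i]\big)=0$. Finally, $y_{(1)}S$ is the field of the element

$$\sum_i\beta(y,u_i)\,u^i+\frac12\sum_i[[y,u_i],u^i].$$

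This element is $\Theta y$, because

$$\sum_i\eta([[y,u_i],u^i],x)=\sum_i\eta([x,[y,u_i]],u^i)=K(x,y).$$

Hence $[\pi(x),S]=x\cdot S=\sum_k\frac1{k!}(D^kx)_{(k)}S=\widehat{\Theta Dx}$.

**Proof of (3).** We have

$$[E,\phi\cdot a]=(eD\phi)\cdot a+\phi\cdot[E,a],\qquad \partial_w(\phi\cdot a)=(\partial_w\phi)\cdot a+\phi\cdot\partial_wa .$$

Thus $\operatorname{ad}E$ and $\partial_w$ preserve $\mathcal V$, and both kill $\mathbf 1$. By (4-2),

$$[\operatorname{ad}E,x_{(-1)}]=-\sum_{j\ge0}\frac{e^{(j)}(w)}{j!}\,x_{(j-2)},\qquad [\partial_w,x_{(-1)}]=(Dx)_{(-1)}+x_{(-2)} .$$

Since $\sum_iu_i\otimes u^i$ is horizontal, the second relation gives

$$S'=\tfrac12\sum_i\big(u_{i(-2)}u^i_{(-1)}+u_{i(-1)}u^i_{(-2)}\big)\mathbf 1 .$$

Now apply the first relation to $S$. The terms with $j=0$ give $-eS'$, and those with $j=1$ give $-2e'S$. By (4-4) the only other contribution is $-\frac c{12}e'''$, from $j=3$. ∎

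## 5. The Degenerate Levels

We prove Theorem 3.2. Let $\mathfrak G=\mathfrak G_P$, where $\beta_P+\frac12K$ is degenerate.

**Lemma 5.1.** *At least one of the following holds.*

*(i) $\mathfrak G$ has a non-zero $D$-stable abelian ideal $\mathfrak a$ with $\beta(\mathfrak a,\mathfrak G)=0$.*

*(ii) $\mathfrak G=\mathfrak r\oplus\mathfrak r'$ with $D$-stable $\beta$-orthogonal ideals, where $\mathfrak r\neq0$ is semisimple and $\beta=-\frac12K$ on $\mathfrak r$.*

Here ideals are taken over $F$.

*Proof.* The kernel $\mathfrak r$ of $\beta+\frac12K$ is a non-zero $D$-stable ideal. Its solvable radical is the $K$-orthogonal complement of $[\mathfrak r,\mathfrak r]$ in $\mathfrak r$ [Bou, §5.5]. So the radical is also a $D$-stable ideal of $\mathfrak G$.

If the radical is non-zero, let $\mathfrak a$ be the last non-zero term of its derived series. An abelian ideal lies in the kernel of $K$. As $\mathfrak a\subset\mathfrak r$, it also lies in the kernel of $\beta$, which gives (i).

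Otherwise $\mathfrak r$ is semisimple, and $\mathfrak G$ is the direct sum of $\mathfrak r$ and its centralizer $\mathfrak r'$. They are $\beta$-orthogonal because $\mathfrak r=[\mathfrak r,\mathfrak r]$. ∎

An operator implementing $e$ on a module yields one on every direct summand, by composing with the inclusion and the projection. It therefore suffices to construct the module for $\mathfrak G$ in case (i), and for $\mathfrak r$ in case (ii). We then tensor it with a non-zero admissible module for the complementary ideal of $\mathfrak G_I$.

Let $U$ be the enveloping algebra defined by the relations (2-1). Fix a lattice $\mathfrak p$ which is a subalgebra and on which $\gamma_\beta$ vanishes. We omit $\pi$ from the notation.

**Proposition 5.1.** *In case (i) there is an admissible module, generated by two vectors, on which no non-zero $e\in\mathcal L$ is implemented.*

*Proof.* We have $\gamma_\beta(\mathfrak a,\mathfrak G)=0$, so $\gamma_\beta$ vanishes on the subalgebra $\mathfrak q=\mathfrak p+\mathfrak a$. Put $\bar{\mathfrak a}=\mathfrak a/(\mathfrak a\cap\mathfrak p)$. For $f\in\mathbb C[[z]]$, let $\mathfrak q$ act on $W_f=\mathbb Cv_1\oplus\mathbb Cv_2\oplus\bar{\mathfrak a}$ by

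$$(x+a)v_1=\bar a,\qquad (x+a)v_2=\overline{fa},\qquad (x+a)\bar b=\overline{[x,b]}\qquad(x\in\mathfrak p;\ a,b\in\mathfrak a).$$

This is well defined, and it is a representation because the bracket is $F$-linear. The induced module $V_f=Uv_1+Uv_2$ is admissible. Its submodule $M=Uv_1$ is induced from $\mathbb Cv_1\oplus\bar{\mathfrak a}$. So $M$ has countable dimension and does not depend on $f$.

We claim that

$$a\,u\,v_2=(fa)\,u\,v_1\qquad(a\in\mathfrak a,\ u\in U). \tag{5-1}$$

This is true for $u=1$. If it is true for $u$, then for $x\in\mathfrak G$

$$a\,x\,u\,v_2=x\,(fa)\,u\,v_1+[fa,x]\,u\,v_1=(fa)\,x\,u\,v_1,$$

which proves the claim.

Suppose that $E$ implements $e\neq0$ on $V_f$, and write $Ev_j=u_{j1}v_1+u_{j2}v_2$. Apply $E$ to the equation $av_2=(fa)v_1$. Since $Da\in\mathfrak a$, the terms containing $Da$ cancel by (5-1). What remains is

$$(ef'a)\,v_1=a\,Ev_2-(fa)\,Ev_1=a\,m_0+(fa)\,m_1+(f^2a)\,m_2 ,$$

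where $m_0=u_{21}v_1$, $m_1=(u_{22}-u_{11})v_1$ and $m_2=-u_{12}v_1$ lie in $M$ and do not depend on $a$. Replacing $a$ by $z^na$ for all $n$, we obtain in $M((w))$

$$ef'\,\hat a\,v_1=\hat a\,m_0+f\,\hat a\,m_1+f^2\,\hat a\,m_2 . \tag{5-2}$$

We now choose $f$. Fix $a\ne0$ in $\mathfrak a$. Then $\hat a(w)v_1\neq0$, so there is a linear form $\lambda$ on $M$ with $\lambda(\hat a(w)v_1)\ne0$. Let $\Bbbk\subset\mathbb C((w))$ be the field generated over $\mathbb C$ by the expansions of the elements of $\mathcal L$ and by the series $\lambda(\hat a(w)m)$, $m\in M$. It is countably generated and independent of $f$. Applying $\lambda$ to (5-2) gives the Riccati relation

$$f'\in\Bbbk+\Bbbk f+\Bbbk f^2. \tag{5-3}$$

As $t$ runs through a $\mathbb Q$-basis of $\mathbb C$, the series $\exp(tw)$ form an uncountable family which is algebraically independent over $\mathbb C$. Hence two of them, $\exp(t_1w)$ and $\exp(t_2w)$, are algebraically independent over $\Bbbk$. Let $f$ be their sum. Then $f$ and $f'$ are algebraically independent over $\Bbbk$, so (5-3) is impossible. ∎

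**Proposition 5.2.** *If $\mathfrak G$ is semisimple and $\beta=-\frac12K$, there is an admissible module on which no non-zero $e\in F$ is implemented.*

*Proof.* Apply Proposition 3.1 with $\eta=K$. Then $\Theta=0$, so the operators $S_f=\operatorname{res}fS$, $f\in F$, commute with the currents. If $E$ implements $e$, then

$$[E,S_f]=S_{[e,f]}+\text{scalar}. \tag{5-4}$$

Let $M=Uv$ be induced from the trivial representation of $\mathfrak p$. For the Poincaré–Birkhoff–Witt filtration, $\operatorname{gr}M=\operatorname{Sym}(\mathfrak G/\mathfrak p)$ is an integral domain. The pairing $\operatorname{res}K$ identifies the dual of $\mathfrak G/\mathfrak p$ with a lattice $\mathfrak p^\perp$. By (3-1), $S_fv$ has degree at most two, and its symbol in degree two is the quadratic function

$$q_f(y)=\tfrac12\operatorname{res}fK(y,y),\qquad y\in\mathfrak p^\perp.$$

The values of $K$ on $\mathfrak p^\perp\times\mathfrak p^\perp$ span $z^{-k}\mathbb C[[z]]$ for some integer $k$. Thus $q_f=0$ exactly when $f\in z^k\mathbb C[[z]]$.

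Let $V$ be the direct sum of the modules $M/S_fM$ over all $f$ with $q_f\ne0$. Suppose that $e\neq0$ is implemented on $V$, and hence on each summand. On $M/S_fM$ we have $S_f=0$. So (5-4) gives

$$S_{[e,f]}v+\text{scalar}\cdot v=S_fm\qquad\text{for some }m\in M.$$

If $m\neq0$, the symbol of $S_fm$ is $q_f$ times the symbol of $m$, and this product is non-zero. Comparing degrees gives $m\in\mathbb Cv$, and so $q_{[e,f]}\in\mathbb Cq_f$. We conclude that

$$[e,f]\in\mathbb Cf+z^k\mathbb C[[z]]\qquad\text{whenever }f\notin z^k\mathbb C[[z]]. \tag{5-5}$$

Write $e=\alpha z^r+\cdots$ with $\alpha\ne0$. Then $[e,z^{-n}]=-\alpha(n+r)z^{r-n-1}+\cdots$. For large $n$, (5-5) forces $r=1$ and $[e,z^{-n}]\equiv-\alpha(n+1)z^{-n}$ modulo $z^k$. These eigenvalues are distinct, so $f=z^{-n}+z^{-n-1}$ violates (5-5). ∎

This completes the proof of Theorem 3.2. The modules constructed are reducible. We do not decide whether an irreducible one can always be found.

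## 6. The Projective Connection of the Normal Ordering

Let $\mathcal G=\mathfrak g\otimes\mathcal A$ and $\nabla=d$, with $\mathfrak g$ arbitrary. Let $\beta$ be an invariant symmetric form on $\mathfrak g$ such that $\eta=\beta+\frac12K$ is non-degenerate. Take dual bases $u_i,u^i$ of $\mathfrak g$ for $\eta$. All $c_P$ are equal to $c=\sum_i\beta(u_i,u^i)$.

Let $A_\mu$ be a Krichever–Novikov basis of $\mathcal A$, with dual differentials $\omega^\mu$, as in [SS1, Section 2 and Appendix]. We use only three of its properties:

- $\operatorname{res}_IA_\mu\omega^\nu=\delta_\mu^\nu$.
- For each $N$, the $A_\mu$ with $\deg\mu\ge N$ span the functions of order at least $N$ at all in-points.
- For some $k\geq0$, the $A_\mu$ with $\deg\mu<-k$ are holomorphic on $O$.

By the first two, $\omega^\mu$ has order at least $-N$ on $I$ when $\deg\mu<N$. In the two-point case we can take $k=g$, and $\omega^{-g},\dots,\omega^{-1}$ are holomorphic on $\Gamma$ [SS1, (2-8), (2-12)].

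Write $x(\mu)=\pi(x\otimes A_\mu)$. The standard normal ordering keeps the product $x(\mu)y(\nu)$ if $\deg\mu\le\deg\nu$, and reverses it otherwise. Put

$$L^*[e]=-\frac12\sum_{\mu,\nu}l_e^{\mu\nu}\sum_i:\!u_i(\mu)u^i(\nu)\!:\,,\qquad l_e^{\mu\nu}=\operatorname{res}_I(e\,\omega^\mu\omega^\nu). \tag{6-1}$$

For simple or abelian $\mathfrak g$ and two points this is (1-1); the factor $(\ell+h^\vee)^{-1}$ is now contained in the dual basis.

Choose a symmetric bidifferential $B$ on $\Gamma\times\Gamma$, holomorphic off the diagonal, which near the diagonal has the form

$$B=\Big(\frac1{(z-w)^2}+H(z,w)\Big)dz\,dw$$

with $H$ holomorphic. Such a $B$ exists [F, Chapter II], and $R_B=-6H(z,z)$ is a holomorphic projective connection. For $f,h\in\mathcal A$ put

$$\theta_h(Q)=\sum_{P\in I}\operatorname{res}_{Q'=P}\,h(Q')B(Q,Q'),\qquad b(f,h)=\operatorname{res}_I f\theta_h .$$

Finally, let $b_{\mu\nu}=b(A_\mu,A_\nu)$ if $\deg\mu\le\deg\nu$, and $b_{\mu\nu}=b(A_\nu,A_\mu)$ otherwise.

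**Theorem 6.1.** *On every admissible module $L^*[e]=T_R[e]$, where*

$$R=R_B+6\sum_{-k\le\deg\mu,\ \deg\nu\le-1}b_{\mu\nu}\ \omega^\mu\omega^\nu . \tag{6-2}$$

*Thus the operators (6-1) satisfy (3-3) with this $R$. It is holomorphic outside $O$, and in the two-point case it is holomorphic on all of $\Gamma$.*

If $c\ne0$, the cocycle determines $R$, because commutators of vector fields span a dense subspace of $F_I$. So (6-2) is the connection of [SS1, Theorem 3.1].

**Lemma 6.1.** *$b(f,h)=0$ if $h$ is holomorphic on $I$, or if $f$ is holomorphic on $O$.*

*Proof.* In the first case $\theta_h=0$. In the second, $f\theta_h$ is a meromorphic differential with poles only in $I$, and the residue theorem applies. ∎

**Lemma 6.2.** *Let $Y$ be a bilinear map on $F_I\times F_I$ which vanishes when either argument has order at least $N$ at all in-points. Then*

$$\sum_{\mu,\nu}l_e^{\mu\nu}\,Y(A_\mu,A_\nu)=\sum_{P\in I}\operatorname{res}\ e(w)\sum_{n,m}Y(z_P^n,z_P^m)\,w^{-n-m-2},$$

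*and the sum on the left is finite.*

*Proof.* Let $X$ be the quotient of $F_I$ by the elements of order at least $N$. Its dual is the space of local differentials of order at least $-N$. The form $\operatorname{res}_I(e\,\omega\,\tilde\omega)$ on this dual vanishes when either argument has high order. It is therefore given by a tensor in $X\otimes X$. The two sides evaluate $Y$ on this tensor, using the bases $A_\mu$ and $z_P^n$ of $X$ respectively. ∎

*Proof of Theorem 6.1.* Split $b=b_0+b_H$, where $b_0$ is the contribution of the terms $(z-w)^{-2}$ at the points $(P,P)$. Both parts extend to $F_I\times F_I$ and vanish when the second argument is holomorphic on $I$. The form $b_H$ is symmetric. The only non-zero values of $b_0$ on monomials are $b_0(z_P^n,z_P^{-n})=n$ for $n>0$. Hence $b_0(f,h)-b_0(h,f)=\operatorname{res}_If'h$.

Fix a vector $v$ and put

$$Y(f,h)=\Big(\sum_i\pi(u_i\otimes f)\,\pi(u^i\otimes h)-c\,b_0(f,h)\Big)v .$$

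Since $\sum_i[\pi(u_i\otimes f),\pi(u^i\otimes h)]=c\operatorname{res}_If'h$, the map $Y$ is symmetric. It vanishes when $h$ has high order, so Lemma 6.2 applies to it. The lemma also applies to $b_H$.

Using the symmetry of $Y$ for the terms with $n\geq0$, we find

$$\sum_{n,m}Y(z_P^n,z_P^m)w^{-n-m-2}=2S_P(w)v,\qquad \sum_{n,m}b_H(z_P^n,z_P^m)w^{-n-m-2}=H(w,w).$$

Since $Y$ and $b_H$ are symmetric, in both cases of the normal ordering

$$\sum_i:\!u_i(\mu)u^i(\nu)\!:v=Y(A_\mu,A_\nu)-c\,b_H(A_\mu,A_\nu)\,v+c\,b_{\mu\nu}\,v .$$

By Lemma 6.1, $b_{\mu\nu}=0$ unless both degrees lie between $-k$ and $-1$. Summing against $-\frac12l_e^{\mu\nu}$ gives

$$L^*[e]\,v=-\sum_{P\in I}\operatorname{res}\ e\Big(S_P-\frac c2H(w,w)+\frac c2\sum b_{\mu\nu}\,\omega^\mu\omega^\nu\Big)v=T_R[e]\,v .$$

The differentials in (6-2) are holomorphic outside $O$, and in the two-point case everywhere. ∎

*Remark.* The two-point orderings of [SS1, Section 5] differ from the standard one only for $-g\le n,m\le0$. The same proof applies to them, with $b$ evaluated in the prescribed order. Since $A_0=1$, Lemma 6.1 removes the index $0$, so $R$ is again holomorphic.

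*Example.* Let $\Gamma$ be a torus with flat coordinate $z$, $P_+=0$ and $P_-=a$. Take $B=\wp(z-w)\,dz\,dw$, so that $R_B=0$. We have $\omega^{-1}=dz$ and

$$A_{-1}=\zeta(z)-\zeta(z-a)+\text{const}=z^{-1}+\text{const}+\wp(a)\,z+\cdots .$$

Hence $b_{-1,-1}=\wp(a)$ and $R=6\wp(a)$. As the generic point $a$ varies, all but countably many holomorphic projective connections of the torus occur.

## Appendix: The Sugawara Construction for Lax Operator Algebras

A Lax operator algebra $\overline{\mathfrak g}$ [KS], [S2] consists of meromorphic $\mathfrak g$-valued functions on $\Gamma$. Outside $I\cup O$ they may have poles of bounded order at finitely many Tyurin points, where they obey linear conditions on finitely many Laurent coefficients.

We use the following facts from [SS2] and [S2]. The algebra $\overline{\mathfrak g}$ is an $\mathcal A$-module. There is a meromorphic $\mathfrak g$-valued form $\varpi\,dz$ such that $\mathcal L$ acts on $\overline{\mathfrak g}$ by derivations through $\nabla=d+\operatorname{ad}\varpi\,dz$. For simple $\mathfrak g$, every local cocycle is cohomologous to one of the form

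$$\gamma(L,L')=\ell\operatorname{res}_I(\nabla L\,|\,L'). \tag{A-1}$$

The module $\overline{\mathfrak g}$ is finitely generated and torsion-free over the Dedekind ring $\mathcal A$, hence projective. So it is a current algebra in our sense, with $\mathfrak G_P=\mathfrak g\otimes F_P$.

**Theorem A.1.** *Let $\mathfrak g$ be simple and let $\overline{\mathfrak g}$ be a Lax operator algebra with the cocycle (A-1). Every $e\in\mathcal L$ is implemented on every admissible module if and only if $\ell+h^\vee\neq0$. In that case (3-3) holds with $c_P=\ell\dim\mathfrak g/(\ell+h^\vee)$ and*

$$S_P=\frac1{2(\ell+h^\vee)}\Big(\sum_i:\!\hat u_i\hat u^i\!:\ -\ 2h^\vee\,\hat\varpi\ -\ \ell h^\vee(\varpi|\varpi)\Big),$$

*where $u_i,u^i$ are dual bases of $\mathfrak g$ for $(\cdot|\cdot)$. The connection $R$ may be chosen holomorphic on $\Gamma$.*

*Proof.* Apply Theorems 3.1 and 3.2 with $\beta=\ell(\cdot|\cdot)$. In (3-1) we have $Du_i=[\varpi,u_i]$. Therefore

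$$\sum_i[Du_i,u^i]=2h^\vee\varpi,\qquad \sum_i(D^2u_i|u^i)=\operatorname{tr}\operatorname{ad}\varpi'+K(\varpi,\varpi)=2h^\vee(\varpi|\varpi).\qquad∎$$

For such an inner connection, the local Virasoro action is the known twisted one [FL], [I]. Its use here removes both obstacles of [Sh1]. The connection enters through the two correction terms. No regularity at the Tyurin points is needed, because (3-2) takes residues only at the in-points.
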